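\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{corollary}{COROLLARY}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{example}{EXAMPLE}[section]
\newtheorem{remark}{REMARK}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Bs}{B^{\#}}
\newcommand{\Bh}{\widehat B}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}

\begin{document}

\begin{center}
{\LARGE\bf Convergence Relative to a Microstructure:\\[2mm]
Short Proofs, Corrected Bounds and Counterexamples}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
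We study the theorem of Ghosh and Vanninathan which describes, by four trace bounds, the pairs $(A^*,\Bs)$ formed by the $H$-limit of one two-phase medium and the relative limit of another. There are three conclusions. $(1)$ The theorem cannot be proved as stated. In dimension $N\ge2$ each of the four bounds is violated by a laminate, and there are pairs which satisfy all of them and are not attainable. $(2)$ Each bound is true when $A^*$ lies on the corresponding part of the boundary of the $G$-closure. One short argument, without $H$-measures, gives all four as sharp matrix inequalities and determines the cases of equality. $(3)$ For arbitrary $A^*$ the bounds hold up to the square root of the defect in the classical trace bound, and this order is best possible.
\end{abstract}

\section{Introduction}

We first recall $H$-convergence \cite{A,T}. Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $0<a_1<a_2$, $0<b_1<b_2$. Let $A^\eps,B^\eps$ be symmetric matrix fields on $\Omega$ with $a_1I\le A^\eps\le a_2I$ and $b_1I\le B^\eps\le b_2I$. A \emph{test sequence} is a sequence $u^\eps\rightharpoonup u$ in $H^1(\Omega)$ for which $\dv(A^\eps\nabla u^\eps)$ converges strongly in $H^{-1}(\Omega)$. One writes $A^\eps\xrightarrow{H}A^*$ if $A^\eps\nabla u^\eps\rightharpoonup A^*\nabla u$ in $L^2$ for all test sequences. In that case
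\begin{equation}\label{energy}
A^\eps\nabla u^\eps\cdot\nabla u^\eps\to A^*\nabla u\cdot\nabla u\quad\mbox{in }\mathcal D'(\Omega).
\end{equation}

\begin{definition}[\cite{GV}]
Let $A^\eps\xrightarrow{H}A^*$. The field $\Bs$ is the \emph{limit of $B^\eps$ relative to $A^\eps$} if $B^\eps\nabla u^\eps\cdot\nabla u^\eps\to\Bs\nabla u\cdot\nabla u$ in $\mathcal D'(\Omega)$ for all test sequences.
\end{definition}

Our subject is the two-phase case, in which $\chi_A^\eps,\chi_B^\eps$ are characteristic functions and
\[
A^\eps=\{a_1\chi_A^\eps+a_2(1-\chi_A^\eps)\}I,\qquad B^\eps=\{b_1\chi_B^\eps+b_2(1-\chi_B^\eps)\}I .
\]
A field $z=(\theta_A,\theta_B,A^*,\Bs)$ is called \emph{realizable} if some such sequences have $H$-limit $A^*$ and relative limit $\Bs$, while $\chi_A^\eps\rightharpoonup\theta_A$ and $\chi_B^\eps\rightharpoonup\theta_B$ weakly$*$ in $L^\infty$.

The possible values of $A^*$ form the set $\GG_{\theta_A}$ found by Murat and Tartar and by Lurie and Cherkaev; see \cite{A,T}. The matrix $\Bs$ arose in optimal control \cite{KP,KV}, and related moments of the gradient were bounded by Lipton \cite{Lip1,Lip2}. The main result of Ghosh and Vanninathan \cite[Section 4.2 and Theorem 4.1]{GV} asserts that four trace inequalities L1, L2, U1, U2 characterize the realizable fields. Their argument uses $H$-measures, two compactness theorems and a separate calculation for each inequality.

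Let us describe the main points of the present work.

The first is that \emph{this characterization is false for $N\ge2$, in both directions}, so we do not prove it as stated. Explicit counterexamples are in Section \ref{regions}. In \cite[Section 6.3, Step 2]{GV} an interior point of $\GG_{\theta_A}$ is treated as a boundary point of another set $\GG_\theta$. But $\Bs$ is produced by the given microstructure, whose proportion is not $\theta$, and the boundary estimate does not apply to it.

The second point is a short proof of the bounds on the boundary, in sharp form, and of their optimality. On the boundary the suitably normalized field is constant in one phase, and it is everywhere larger in the poorer conductor than in the better one. So $\Bs$ is extremal when the other phase is filled with a single $b$-material. Two choices of the phase and two choices of the material give the four bounds. For L1 and U1 the estimate needs only an orthogonal projection. For L2 and U2 it needs also a maximum principle, Lemma \ref{max}. That lemma closes a second gap: the translated inequality used for L2 in \cite{GV} fails where the materials $a_2$ and $b_1$ overlap.

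The third point is that the same proof applies to every $A^*$, with an error term of optimal order. We do not obtain an explicit description of all realizable fields when $N\ge2$.

Several ideas are borrowed. The reduction to periodic media follows the local representation of $G$-closures \cite[Theorem 2.1.2]{A}, \cite{R}. Step 1 of Section \ref{bounds} is a Hashin--Shtrikman calculation as in \cite{MK}, with the remainder kept. The description of optimal fields as Hessians which are constant in the inclusions, and the use of the maximum principle to restrict them, are in the work of Liu \cite{Liu1,Liu2} and Liu, James and Leo \cite{LJL}. The splitting of a function by an obstacle problem in Lemma \ref{max} is akin to that of \cite{OSS}. Sequential laminates are classical \cite{T}; their use for $\Bs$, and the comparison of $\Bs$ with them as matrices, are proposed in \cite{GV}. Example \ref{stair} is a staircase laminate in the spirit of \cite{CFM}.

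No result of \cite{GV} is used. Besides \eqref{energy}, we take from \cite[Chapter 1]{A} the sequential compactness and the locality of $H$-convergence, and the cell formula for periodic media recalled below.

The plan is as follows. Section \ref{exist} constructs $\Bs$ and reduces the problem to periodic media. Section \ref{main} states the results and Section \ref{micro} describes the laminates. The bounds are proved in Section \ref{proof}. Optimality and the counterexamples occupy Section \ref{regions}. Throughout, $|\cdot|$ is the Euclidean norm of vectors and matrices, and constants $C$ depend only on $N,a_1,a_2,b_1,b_2$.

\section{Existence of $\Bs$ and its Properties}\label{exist}

\subsection{Existence}

A \emph{corrector} is a sequence of matrix fields $P^\eps\rightharpoonup I$ whose columns are gradients of test sequences. The standard one is $P^\eps\xi=\nabla w^\eps_\xi$, where
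\begin{equation}\label{corr}
\dv(A^\eps\nabla w_\xi^\eps)=\dv(A^*\xi),\qquad w_\xi^\eps-\xi\cdot x\in H^1_0(\Omega).
\end{equation}
The next lemma recovers \cite[Theorem 2.1]{GV} without adjoint states.

\begin{lemma}\label{ex}
Let $P^\eps$ be any corrector. Along a subsequence, $(P^\eps)^TB^\eps P^\eps$ converges in $\mathcal D'$. Whenever it converges, its limit is the relative limit $\Bs$, and $b_1I\le\Bs\le\frac{b_2}{a_1}A^*$.
\end{lemma}

\begin{proof}
The sequence is bounded in $L^1$. Its limit $\Bs$ obeys the two inequalities by weak lower semicontinuity and \eqref{energy}. Let $u^\eps$ be a test sequence and $g$ a limit point of $B^\eps\nabla u^\eps\cdot\nabla u^\eps$. By \eqref{energy}, $g$ is an $L^1$ function. Apply Young's inequality to $B^\eps(\nabla u^\eps+P^\eps\xi)\cdot(\nabla u^\eps-P^\eps\xi)$, and \eqref{energy} to each factor. Almost everywhere, for all rational $\xi$ and $t>0$, we get
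\[
|g-\Bs\xi\cdot\xi|\le Ct|\nabla u+\xi|^2+Ct^{-1}|\nabla u-\xi|^2 .
\]
Let $\xi\to\nabla u(x)$ and then $t\to0$. Thus $g=\Bs\nabla u\cdot\nabla u$.
\end{proof}

Correctors restrict to open subsets, so relative convergence is local.

\subsection{Reduction to periodic microstructures}

Let $Y$ be a cube of any size and orientation, regarded as a torus. Write $\av\cdot$ for the mean over $Y$ and $\|v\|^2=\av{|v|^2}$. For a field $z=(\theta_A,\theta_B,A,B)$ on $Y$, the \emph{cell solution} is the matrix $P$ with $\dv(AP)=0$ such that the columns of $P-I$ are gradients of periodic functions. Put
\[
[z]_Y=\big(\av{\theta_A},\ \av{\theta_B},\ \av{AP},\ \av{P^TBP}\big),\qquad\mbox{and note that }\av{AP}=\av{P^TAP}.
\]
The cell formula says that $A(x/\eps)\xrightarrow{H}\av{AP}$, with corrector $P(x/\eps)$, and that $\av{A^{-1}}^{-1}\le\av{AP}\le\av A$. Let $\PP_0$ be the set of values $[z]_Y$ of two-phase media $z=(\chi_A,\chi_B,aI,bI)$. They are realizable by Lemma \ref{ex}. Let $\PP$ be the closure of $\PP_0$, a compact set.

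\begin{lemma}\label{loc}
A measurable field $z$ is realizable if and only if $z(x)\in\PP$ almost everywhere. In that case $[z]_Y\in\PP$ for each cube $Y\subset\Omega$.
\end{lemma}

\begin{proof}
Let the two-phase media $z^\eps$ realize $z$, and let $P^\eps$ be their cell solutions on $Y$. By $H$-convergence, $P^\eps$ tends weakly to the cell solution $P$ of $A^*$, and $\av{A^\eps P^\eps}\to\av{A^*P}$. So the nonnegative densities $(P^\eps)^TA^\eps P^\eps$ converge in $\mathcal D'$ inside $Y$ and their integrals converge as well: no mass escapes to $\partial Y$. The same follows for $(P^\eps)^TB^\eps P^\eps$ by domination. Hence $[z]_Y=\lim[z^\eps]_Y\in\PP$. If $Y$ shrinks to a Lebesgue point $x$ of $z$, then $\|P-I\|\le C\|A^*-A^*(x)\|\to0$, so $[z]_Y\to z(x)$ and $z(x)\in\PP$.

Conversely, let $z=(\theta_A,\theta_B,A,B)$ take values in $\PP$. It is the $L^2$ limit of fields $z_n$ which are constant, with values in $\PP_0$, on the cubes of a grid. By compactness and locality, $z_n$ is realized by placing periodic media side by side. Let $P_n^\eps$ be the correctors \eqref{corr} of these media; they are bounded in $L^2$ uniformly in $n,\eps$. Weak topologies being metrizable on the bounded sets concerned, there is a diagonal sequence $\eps=\eps_n$ along which the characteristic functions tend to $\theta_A,\theta_B$ and
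\[
P_n^\eps\rightharpoonup I,\qquad A_n^\eps P_n^\eps\rightharpoonup A,\qquad (P_n^\eps)^TB_n^\eps P_n^\eps\to B\ \mbox{ in }\mathcal D'.
\]
Since $\dv(A_n^\eps P_n^\eps)=\dv A_n\to\dv A$ in $H^{-1}$, this diagonal sequence is a corrector. The $H$-limit is therefore $A$, and the relative limit is $B$ by Lemma \ref{ex}.
\end{proof}

\section{Statement of Main Results}\label{main}

Let $\underline a$ and $\overline a$ be the harmonic and arithmetic means of $a_1,a_2$ with weights $\theta_A,1-\theta_A$, and let $\overline b=\theta_Bb_1+(1-\theta_B)b_2$. The set $\GG_{\theta_A}$ consists of the symmetric matrices with
\begin{equation}\label{means}
\underline aI\le A^*\le\overline aI
\end{equation}
for which $\tr(A^*-a_1I)^{-1}$ and $\tr(a_2I-A^*)^{-1}$ do not exceed their values at $\diag(\underline a,\overline a,\dots,\overline a)$. Equality for the first trace defines $\partial\GG^L_{\theta_A}$, and equality for the second defines $\partial\GG^U_{\theta_A}$.

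\subsection{The trace bounds of Ghosh and Vanninathan}

Put $k=(a_2-a_1)/a_1$. Let $\theta$ be the proportion for which $A^*$ satisfies the trace equality of $\partial\GG^L_\theta$, and let $V=(1-\theta)(a_2-a_1)(A^*-a_1I)^{-1}$. The first two bounds are
\begin{align}
\tr(\Bs-b_1I)V^2&\ge N(\overline b-b_1)+b_1k^2\theta(1-\theta),\tag{L1}\\
\tr(\tfrac{b_2}{a_1}A^*-\Bs)V^2&\ge N(b_2-\overline b)+Nb_2k(1-\theta).\tag{U1}
\end{align}
For the other two, define $\theta$ by the equality of $\partial\GG^U_\theta$ instead, and put
\begin{gather*}
W=\theta(a_1^{-1}-a_2^{-1})(A^{*-1}-a_2^{-1}I)^{-1},\qquad c=\min\{b_1/a_1^2,\ b_2/a_2^2\},\\
l_\beta=\overline b\,a_1^{-2}-\beta(1-\theta)(a_1^{-2}-a_2^{-2}),\qquad D=A^{*-1}\Bs A^{*-1}.
\end{gather*}
They read
\begin{align}
\tr(D-cI)W^2&\ge N(l_{b_2}-c)+(N-1)(1-\theta)\{ck^2\theta+2k(\tfrac{b_2}{a_2^2}-c)\},\tag{L2}\\
\tr(\tfrac{b_2a_2}{a_1^2}A^{*-1}-D)W^2&\ge N\{\tfrac{b_2}{a_1^2}(1+k\theta)-l_{b_1}\}-2k\tfrac{b_2-b_1}{a_1^2}(N-1)(1-\theta).\tag{U2}
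\end{align}
We give U2 as it is derived in \cite[Section 6.3]{GV}; see Remark \ref{misprint}.

Select L1 if $\theta_A\le\theta_B$ and L2 otherwise. Select U1 if $\theta_A+\theta_B\le1$ and U2 otherwise. The assertion of \cite{GV} is that $z$ is realizable exactly when, almost everywhere, $A^*\in\GG_{\theta_A}$, the two selected bounds hold, and
\begin{equation}\label{general}
B^*\le\Bs\le\tfrac{b_2}{a_1}A^*,
\end{equation}
where $B^*$ is an $H$-limit of the $b$-materials. Parts (1), (2) of their Theorem 4.1 assert realizability under equality in one bound. Parts (3), (4), (5) assert it in the regions between the bounds.

\subsection{Corrected bounds and their optimality}

Call one of $a_1,a_2$ the \emph{core} $a_c$ and the other the \emph{host} $a_h$. Let $f$ be the proportion of the core. When $f>0$, define
\begin{equation}\label{def}
\kappa=\frac{a_c}{a_h}-1,\qquad F=\frac{A^*-a_hI}{f(a_c-a_h)},\qquad M=\frac{F^{-1}-I}{\kappa},\qquad\delta=|1-f-\tr M|.
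\end{equation}
Here $\kappa>-1$, and \eqref{means} is equivalent to $0\le M\le(1-f)I$. In particular $F$, $F^{-1}$ and $\delta$ are bounded by $C$. The defect $\delta$ vanishes exactly on $\partial\GG^L_{\theta_A}$ if the core is $a_2$, and exactly on $\partial\GG^U_{\theta_A}$ if the core is $a_1$. For $\beta\in\{b_1,b_2\}$ put
\begin{equation}\label{Bhat}
\Bh=\frac{\beta}{a_h}A^*+(\overline b-\beta-\beta\kappa f)F^2 .
\end{equation}
There are four choices, each with a sign $s$:
\[
\begin{array}{c|c|c|c|c}
\mbox{row}&\mbox{core}&\beta&s&\mbox{volume condition}\\\hline
\mathrm{L1}&a_2&b_1&+1&\theta_A\le\theta_B\\
\mathrm{U1}&a_2&b_2&-1&\theta_A+\theta_B\le1\\
\mathrm{L2}&a_1&b_2&+1&\theta_B\le\theta_A\\
\mathrm{U2}&a_1&b_1&-1&\theta_A+\theta_B\ge1
\end{array}
\]
In every row $s\kappa(b-\beta)\ge0$ for $b\in[b_1,b_2]$, and the volume condition says that there is enough of the material $\beta$ to fill the host. A row is \emph{active} at a point if $f>0$, $\delta=0$ and its volume condition holds there.

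\begin{theorem}[Bounds]\label{thmB}
Let $z$ be realizable. For each row, almost everywhere on $\{f>0\}$,
\begin{equation}\label{trace}
s\,\tr(\Bs-\Bh)F^{-2}\ge-C\sqrt\delta .
\end{equation}
Where moreover $\delta=0$, we have the matrix inequality
\begin{equation}\label{matrix}
s\,(\Bs-\Bh)\ge0 ,
\end{equation}
so that equality holds in \eqref{trace} there if and only if $\Bs=\Bh$.
\end{theorem}

\begin{theorem}[Optimality]\label{thmO}
Let $z$ be a measurable field with $0\le\theta_A,\theta_B\le1$ and with $A^*$ symmetric and satisfying \eqref{means}. Suppose that at almost every point $\Bs$ is a convex combination of the matrices $\Bh$ of the rows active at that point. Then $z$ is realizable.
\end{theorem}

Thus an active bound is attained by exactly one matrix, which corrects parts (1), (2) of \cite[Theorem 4.1]{GV}. Where both rows with the same core are active, $\tr\Bs F^{-2}$ takes exactly the values between its two bounds. The rows may vary measurably from point to point.

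\begin{corollary}\label{cor}
Realizable fields satisfy {\rm L1}, {\rm U1} where $A^*\in\partial\GG^L_{\theta_A}$, and {\rm L2}, {\rm U2} where $A^*\in\partial\GG^U_{\theta_A}$. For general $A^*$ they satisfy each of them up to $C\sqrt\delta$. On the boundary, {\rm L1}, {\rm U1} and {\rm L2} with $c=b_2/a_2^2$ coincide with \eqref{trace}. The remaining bounds coincide with \eqref{trace} if $N=1$, and are strict there if $N\ge2$ and $0<\theta_A<1$.
\end{corollary}

If $N=1$ then $\delta=0$ always, so these results give the whole characterization of \cite{GV} in that dimension.

\section{Optimal Microstructures}\label{micro}

\subsection{Simple laminates}

Let $z',z''\in\PP$, let $0\le t\le1$, and let $n$ be a unit vector. Let $Q',Q''$ be matrices such that the columns of $Q'-Q''$ are parallel to $n$, those of $A'Q'-A''Q''$ are orthogonal to $n$, and $Q=tQ'+(1-t)Q''$ is invertible. Fill two slabs of a cube, normal to $n$, with $z'$ and $z''$ in proportions $t$ and $1-t$. The cell solution takes the values $Q'Q^{-1}$ and $Q''Q^{-1}$. By Lemma \ref{loc}, $\PP$ contains the point with the averaged proportions and with $A,B$ given by
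\begin{equation}\label{lam}
AQ=tA'Q'+(1-t)A''Q'',\qquad Q^TBQ=tQ'^TB'Q'+(1-t)Q''^TB''Q''.
\end{equation}
The second formula holds also with $A$ in place of $B$. Taking $Q'=Q''=I$, we see that \emph{the points of $\PP$ with given $\theta_A,\theta_B,A^*$ form a convex set}.

\subsection{Sequential laminates}

Take numbers $1=f_0\ge f_1\ge\dots\ge f_J=f>0$ and unit vectors $n_1,\dots,n_J$. Start from the pure core. At step $j$, laminate what has been obtained, in proportion $f_j/f_{j-1}$, with a layer of pure host normal to $n_j$. In a pure $a$-phase the cell solution is $I$, so we may give $b$ any mean values $b^{(0)},\dots,b^{(J)}\in[b_1,b_2]$ in the core and in the layers. Put
\[
M_j=\sum_{i\le j}(f_{i-1}-f_i)\,n_i\otimes n_i,\qquad H_j=M_{j-1}+f_{j-1}\,n_j\otimes n_j .
\]
We claim that the conductivity $A_j$ after step $j$ satisfies
\[
A_j(I+\kappa M_j)=a_h(I+\kappa M_j+\kappa f_jI).
\]
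This is clear for $j=0$. At step $j$ take $Q'=I+\kappa M_{j-1}$ and $Q''=I+\kappa H_j$. The jump of the flux is $a_h\kappa f_{j-1}(I-n_j\otimes n_j)$ and $Q=I+\kappa M_j$, so \eqref{lam} applies and proves the claim.

The final laminate is therefore a point of $\PP$ with $M=M_J$ in \eqref{def}. Its field $P$ has mean $I$. It equals $F$ in the core and $P_j=(I+\kappa H_j)F$ in the $j$th layer, whose volume is $v_j=f/f_j-f/f_{j-1}$. By \eqref{lam},
\begin{equation}\label{seq}
A^*=fa_cF^2+a_h\sum_jv_jP_j^TP_j,\qquad\Bs=fb^{(0)}F^2+\sum_jv_jb^{(j)}P_j^TP_j .
\end{equation}

\section{Proof of Optimal Bounds}\label{proof}

We work on the unit torus. Let $\Gamma$ be the orthogonal projection onto gradients of periodic functions, acting on each column of a matrix field. Its Fourier multiplier is $\xi\otimes\xi/|\xi|^2$ for $\xi\ne0$, and $0$ for $\xi=0$.

\subsection{A maximum principle}

For a unit vector $e$, put $Tp=\Gamma(pe)\cdot e$. The operator $T$ commutes with derivatives, $0\le T\le 1$ on $L^2$, and $\Delta Tp=\partial_e^2p$. So $Tp$ is harmonic away from the support of $p$. The next lemma is an integral form of the resulting maximum principle. It requires no regularity of that support.

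\begin{lemma}\label{max}
Let $0\le p\in L^2$, let $\mu\ge0$ be a constant, and let $q=Tp-\mu$. Then $\|q^+\|^2\le\av{pq^+}$.
\end{lemma}

\begin{proof}
By density we may assume that $p$ is smooth. For $0<\rho<1$, the map
\[
\Phi(r)=\min\{p,\ \rho(r-Tr+q)^+\}
\]
is a contraction of $L^2$, and $\|\nabla\Phi(r)\|\le\rho\|\nabla r\|+\|\nabla p\|+\|\nabla q\|$. The iterates of $0$ are thus bounded in $H^1$, and the fixed point $r\ge0$ belongs to $H^1$. Set
\[
w=q-Tr=T(p-r)-\mu,\qquad t=(\rho^{-1}-1)\max p .
\]
From $r=\min\{p,\rho(r+w)^+\}$ we read that $w\ge0$ where $r>0$, and that $r=p$ where $w>t$. In particular $\nabla(p-r)=0$ almost everywhere on $\{w>t\}$. Testing $\Delta w=\partial_e^2(p-r)$ with $(w-t)^+$ shows that $(w-t)^+$ is constant. The constant is $0$, because $\av w\le0$. Hence $q-t\le Tr$, and
\[
\|(q-t)^+\|^2\le\|Tr\|^2\le\av{r\,Tr}=\av{rq}-\av{rw}\le\av{pq^+}.
\]
Let $\rho\to1$.
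\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{bounds}

All quantities in the theorem are continuous on $\PP\cap\{f>0\}$. By Lemma \ref{loc} it is enough to prove, for periodic two-phase media, the inequality \eqref{trace} and, for all small $\eta>0$,
\begin{equation}\label{approx}
s(\Bs-\Bh)\ge-(C\eta+C_\eta\sqrt\delta)I .
\end{equation}
Indeed both pass to the closure $\PP$, and \eqref{matrix} follows there on letting $\eta\to0$. Let $P$ be the cell solution and $\chi$ the characteristic function of the core, so that $a=a_h(1+\kappa\chi)$.

\paragraph{Step 1 : The field is almost constant in the core.}
From $A^*=\av{aP}$ we get $\av{\chi P}=fF$. Write
\[
Q=PF^{-1}=I+\kappa H,\qquad R=\chi H .
\]
Then $\av H=M$ and $\av R=0$. The field $aQ/a_h=I+\kappa(H+\chi I+\kappa R)$ is divergence free, and $\Gamma H=H-M$. Hence
\begin{equation}\label{H}
H=M-\Gamma(\chi I+\kappa R).
\end{equation}
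The matrix $\Gamma(\chi I)$ is symmetric with trace $\chi-f$, so $\|\Gamma(\chi I)\|^2=f(1-f)$. The $L^2$ scalar product of \eqref{H} with $\chi I-\kappa R$ now gives
\[
f(1-f-\tr M)=\kappa\big(\|R\|^2+\kappa\|\Gamma R\|^2\big).
\]
The bracket on the right is at least $\min\{1,1+\kappa\}\|R\|^2$. Therefore $\|R\|^2\le C\delta$.

Choose a constant matrix $M'\ge0$ with $\tr M'=1-f$ and $|M'-M|\le\delta$: a multiple of $M$, or of $I$ if $M=0$. The symmetric field $K=M'-\Gamma(\chi I)$ satisfies
\begin{equation}\label{K}
\tr K=1-\chi,\qquad\|K\|\le C,\qquad\|H-K\|+\|\chi K\|\le C\sqrt\delta .
\end{equation}

\paragraph{Step 2 : One identity for the four bounds.}
We have $F^{-1}\Bs F^{-1}=\av{bQ^TQ}$ and, since $\av R=0$,
\[
a_h^{-1}F^{-1}A^*F^{-1}=\av{(1+\kappa\chi)Q^TQ}=\av{Q^TQ}+\kappa fI+\kappa^3\av{R^TR}.
\]
So \eqref{Bhat} yields
\[
F^{-1}(\Bs-\Bh)F^{-1}=\av{(b-\beta)(Q^TQ-I)}-\beta\kappa^3\av{R^TR}.
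\]
By \eqref{K}, $Q$ differs from $I+\kappa(1-\chi)K$ by $O(\sqrt\delta)$ in $L^2$. Consequently
\begin{equation}\label{key}
sF^{-1}(\Bs-\Bh)F^{-1}=\big\langle\,|\kappa(b-\beta)|\,(1-\chi)\,(2K+\kappa K^2)\,\big\rangle+O(\sqrt\delta).
\end{equation}
If $\kappa>0$, the integrand has nonnegative trace. This already proves \eqref{trace} for the rows L1 and U1.

\paragraph{Step 3 : The field $K$ is almost nonnegative.}
Let $0<\eta\le1/(4N)$ and let $E$ be a finite $\eta$-net of the unit sphere. For $e\in E$ put
\[
q_e=-Ke\cdot e-\eta=T\chi-(M'e\cdot e+\eta).
\]
As $q_e^+\le|K|^2/(4\eta)$, Lemma \ref{max} and \eqref{K} give $\|q_e^+\|^2\le\av{\chi q_e^+}\le C\delta/\eta$. So $g=\sum_{e\in E}q_e^+$ satisfies
\begin{equation}\label{g}
\av{g+g^2}\le C_\eta\sqrt\delta .
\end{equation}
Let $\ell\ge0$ be the negative part of the least eigenvalue of $K$. Since $\tr K\le1$, the spectrum of $K$ lies in $[-\ell,1+N\ell]$. Approximating a lowest unit eigenvector by a point of $E$, we find $\ell\le g+\eta+2\eta(1+N\ell)$, and hence $\ell\le2g+6\eta$. Therefore
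\[
\omega:=N\ell(1+N\ell)\le C_0(\eta+g+g^2),\qquad C_0=C_0(N).
\]
On $[-\ell,1+N\ell]$ we have $2\lambda+\kappa\lambda^2\ge\lambda+\lambda(1-\lambda)\ge\lambda-\omega$. It follows that
\[
2K+\kappa K^2\ge K-\omega I\ge-2\omega I .
\]
With \eqref{key} and \eqref{g}, this proves \eqref{approx}. Finally fix $\eta$ so that $NC_0\eta\le1$. In the host $\tr K=1$, so there
\[
\tr(2K+\kappa K^2)\ge1-N\omega\ge-NC_0(g+g^2).
\]
The trace of \eqref{key} gives \eqref{trace} for all four rows.\qed

\subsection{Proof of Corollary \ref{cor}}

Only a change of notation is involved. Since $A^*=a_h(I+\kappa fF)$, we can write \eqref{Bhat} as
\begin{equation}\label{alt}
\Bh F^{-2}=\beta(I+\kappa M)^2+(\overline b-\beta)I+\beta\kappa^2fM .
\end{equation}
Suppose first that $\delta=0$, so that $\theta=\theta_A$ and $\tr M=1-f$.

If the core is $a_2$, then $\kappa=k$, $f=1-\theta$ and $V=F^{-1}$. By \eqref{alt} and \eqref{Bhat} respectively, L1 and U1 are precisely \eqref{trace}.

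If the core is $a_1$, then $\kappa=-k/(1+k)$, $f=\theta$ and $W=a_1^{-1}A^*F^{-1}=I+kG$, where $G=(1-f)I-M$. Put
\[
m=\tr G=(N-1)(1-f),\qquad Z=|G|^2+fm,\qquad X=2km+k^2Z .
\]
Using $a_2A^{*-1}=I+kfW^{-1}$, $|G|^2=|M|^2+(N-2)(1-f)^2$ and \eqref{alt}, we obtain
\begin{gather*}
\tr W^2=N+X-k^2fm,\qquad a_2\tr A^{*-1}W^2=N(1+kf)+X,\\
a_1^{-2}\tr\Bh F^{-2}=Nl_\beta+\beta a_2^{-2}X .
\end{gather*}
Also $\tr DW^2=a_1^{-2}\tr\Bs F^{-2}$. So in L2 and U2 the left side minus the right side equals $a_1^{-2}s\tr(\Bs-\Bh)F^{-2}$ plus, respectively,
\begin{equation}\label{slack}
\Big(\frac{b_2}{a_2^2}-c\Big)k^2Z\qquad\mbox{and}\qquad\Big(\frac{b_2}{a_1^2}-\frac{b_1}{a_2^2}\Big)X+2km\,\frac{b_2-b_1}{a_1^2}.
\end{equation}
These terms are nonnegative. The numbers $m,Z,X$ vanish if $N=1$, and are positive if $N\ge2$ and $0<f<1$. This proves the assertions on the boundary.

In general, let $f'$ be the core proportion that corresponds to $\theta$. For fixed $A^*$, the quantity $N+\kappa(f+\tr M)$ is proportional to $f$, and at $f'$ it equals $N+\kappa$. At $f$ it is at least $N\min\{1,1+\kappa\}$. Hence $f'/f=1+O(\delta)$. The matrix $V$, or $a_1A^{*-1}W$, equals $(f'/f)F^{-1}$. So all the identities above hold up to $O(\delta)$, and \eqref{trace} completes the proof.\qed

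\section{Optimality of Regions}\label{regions}

\subsection{Proof of Theorem \ref{thmO}}

By Lemma \ref{loc} and the convexity noted after \eqref{lam}, it suffices to show that $(\theta_A,\theta_B,A^*,\Bh)\in\PP$ for constant data and an active row. The matrix $M$ is nonnegative with trace $1-f$. Take for $n_1,\dots,n_N$ an orthonormal basis of its eigenvectors, and for $f_{j-1}-f_j$ the eigenvalues. The sequential laminate has $M_N=M$, so its conductivity is $A^*$.

Fill all the host layers with $\beta$, as the volume condition allows, and put the remaining $b$-material in the core. Then $f(b^{(0)}-\beta)=\overline b-\beta$, and \eqref{seq} gives
\[
\Bs-\frac\beta{a_h}A^*=f\{b^{(0)}-\beta(1+\kappa)\}F^2=(\overline b-\beta-\beta\kappa f)F^2 .
\]
Thus $\Bs=\Bh$.\qed

\subsection{Counterexamples}

The first two examples do not depend on Theorem \ref{thmB}.

\begin{example}[The bounds are not sufficient]
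Let $N=2$, $(a_1,a_2)=(1,3)$, $(b_1,b_2)=(1,5)$, $\theta_A=\theta_B=\frac12$ and $A^*=\diag(\underline a,\overline a)=\diag(\frac32,2)$. For any sequence with these limits and any corrector,
\[
A^\eps(P^\eps e_2-e_2)\cdot(P^\eps e_2-e_2)\to\overline a-A^*_{22}=0\quad\mbox{in }\mathcal D'.
\]
So $P^\eps e_2\to e_2$ in $L^2_{loc}$, and necessarily $\Bs_{22}=\overline b=3$. This applies also when $B^\eps$ is a convex combination of two-phase media, as is allowed in \cite[Theorem 4.1(3)]{GV}. On the other hand, the pairs L1, U1 and L2, U2 read
\[
10\le4\Bs_{11}+\Bs_{22}\le26,\qquad34\le4\Bs_{11}+9\Bs_{22}\le298 .
\]
The matrix $\diag(1.7,\,3.2)$ gives equality in L1, and $\diag(5.7,\,3.2)$ gives equality in U1. The matrix $\diag(3,4)$ satisfies all four bounds strictly. All three satisfy \eqref{general} strictly, with the simple laminate $B^*=\diag(\frac53,3)$. None of them is realizable.

The example $\diag(3,4)$ persists, with $A^*=\diag(\underline a,\overline a)$, for $(\theta_A,\theta_B)$ near $(\frac12,\frac12)$, and hence in each of the four regions. So each of the five parts of \cite[Theorem 4.1]{GV} fails.
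\end{example}

\begin{example}[None of the four bounds is necessary]\label{stair}
Let $N\ge2$, and let the materials and the choice of the core be arbitrary. Take the sequential laminate with $J$ even, $f_j=2^{-j}$, and $n_j=e_1$ for odd $j$, $n_j=e_2$ for even $j$. Then $f=2^{-J}$ and $v_j=2^{j-1}f$. Summing geometric series, we find
\[
M_J=M_\infty+O(f),\qquad H_j-M_\infty=\tfrac23(-2)^{-j}(e_2\otimes e_2-e_1\otimes e_1),
\]
where $M_\infty=\frac23e_1\otimes e_1+\frac13e_2\otimes e_2$. Since $P_j-I=\kappa(H_j-M_J)(I+\kappa M_J)^{-1}$, it follows that $|P_j-I|\le C2^{-j}$ and
\[
\tr(P_j-I)=\gamma(-2)^{-j}+O(f),\qquad\gamma=\frac{2\kappa^2}{(3+\kappa)(3+2\kappa)}>0 .
\]
In particular $\av{|P-I|^2}=O(f)$, the mean being taken over the core and the layers. Put $b=b'$ in the even layers and $b=b''$ elsewhere, where $\{b',b''\}=\{b_1,b_2\}$. As $\av P=I$,
\begin{equation}\label{log}
\tr\Bs-N\overline b=2\av{(b-b'')\tr(P-I)}+\av{b|P-I|^2}=\tfrac12\gamma(b'-b'')Jf+O(f).
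\end{equation}
As $J\to\infty$, the proportion $\theta_B$ tends to $\frac13$ or $\frac23$, and $A^*=a_hI+O(f)$.

If $a_h=a_2$, then $\theta_A\to0$ and the selected bounds are L1 and U1, with $\theta=O(f)$ and $V=I+O(f)$. If $a_h=a_1$, then $\theta_A\to1$ and they are L2 and U2, with $\theta=1+O(f)$ and $W=I+O(f)$. In both cases the lower bound implies $\tr\Bs\ge N\overline b-Cf$, and the upper bound implies $\tr\Bs\le N\overline b+Cf$. For large $J$, \eqref{log} contradicts the lower bound if $b'=b_1$ and the upper bound if $b'=b_2$.
\end{example}

\begin{example}[The order $\sqrt\delta$ is optimal]
Let $N\ge2$ and $\theta_A=\frac13$, and fix a row. Form the simple laminates normal to $e_1$ with proportions $\theta_A\pm t$ and means $\underline a_\pm,\overline a_\pm$. Laminate them in equal amounts, normal to $e_2$, and at first let $b\equiv\beta$. Then $A^*$, $F$, $1-f-\tr M$ and $\tau=\tr(\Bs-\Bh)F^{-2}$ are smooth even functions of $t$. The last two vanish at $t=0$, so $\delta$ and $\tau$ are $O(t^2)$.

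In the core of the first simple laminate, $P=\diag(\underline a_+/a_c,\ A^*_{22}/\overline a_+,1,\dots,1)$. There
\[
|PF^{-1}|^2=N+2\sigma t+O(t^2),\qquad\sigma=\frac{d}{d\theta_A}\log\frac{\underline a}{\overline a},
\]
and $\sigma\ne0$ because $\overline a/\underline a=1+\theta_A(1-\theta_A)(a_2-a_1)^2/(a_1a_2)$. Now replace $\beta$ by the other material $\beta'$ in a part of this core of total volume $\frac1{10}$. The volume condition still holds, and $\tau$ becomes $\frac15(\beta'-\beta)\sigma t+O(t^2)$. Since $t$ may have either sign, $C\sqrt\delta$ cannot be replaced by $o(\sqrt\delta)$ in \eqref{trace}.
\end{example}

\begin{remark}
The commutation of $A^*$ and $\Bs$, also asserted in \cite{GV}, holds when $\Bs=\Bh$ but not in general. Take $J=2$, $1>f_1>f_2$, and $n_1,n_2$ neither parallel nor orthogonal. With $b\equiv b_1$ the matrix $\Bs$ is a function of $A^*$. Putting $b_2$ in the first layer adds a positive multiple of $F(I+\kappa n_1\otimes n_1)^2F$. This does not commute with $A^*$, since $n_1$ is not an eigenvector of $M$.
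\end{remark}

\begin{remark}\label{misprint}
In \cite[Section 4.2]{GV}, U2 is printed with $k(1-\theta)$ in place of $k\theta$. That variant is false too. Its right side is larger by $Nb_2k(1-2\theta)/a_1^2$, whereas the second term in \eqref{slack} is $o(k)$ as $k\to0$ and $b_1\to b_2$. So for $\theta_A<\frac12$ and weak contrasts it is violated by the laminates of Theorem \ref{thmO}.
\end{remark}

\end{document}
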